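\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,parskip}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newcommand{\CC}{\mathbf{C}}
\newcommand{\RR}{\mathbf{R}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{dfn}[equation]{Definition}
\newtheorem{lma}[equation]{Lemma}
\newtheorem{prp}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[equation]{Remark}

\title{A primitive of the unit and uniruled Lagrangian immersions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a short proof of a theorem of Dimitroglou Rizell: a displaceable exact Lagrangian immersion whose Chekanov DGA is not acyclic is uniruled. If some point lies on no holomorphic disc, then a count of Hamiltonian-perturbed discs through that point gives an element $b$ with $\partial b=1$. The proof needs no second copy of the immersion, no Morse theory and no characteristic algebra. It also bounds the area of the discs by the displacement energy.
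\end{abstract}
\maketitle

\section{Introduction}
\subsection{Background}
Throughout, $(P,\omega=d\theta)$ is an exact symplectic manifold symplectomorphic to the completion of a Liouville domain. Let $\Lambda$ be a closed Legendrian submanifold of $(P\times\RR,dz+\theta)$, not necessarily connected. Its projection $L\subset P$ is an exact Lagrangian immersion, whose self-intersections we assume to be transverse double points. As in the definition of Legendrian contact homology \cite{EES07}, almost complex structures are always compatible with $\omega$ and have finite geometry at infinity.

The \emph{displacement energy} $e(L)$ is the infimum of
\[\|H\|=\int_0^1(\max H_t-\min H_t)\,dt\]
over the compactly supported Hamiltonians with $\phi^1_H(L)\cap L=\emptyset$. We call $L$ \emph{displaceable} if there is such a Hamiltonian.

\begin{dfn}
The immersion $L$ is \emph{uniruled} if, for some $A>0$ and all $J$ in a Baire set, every point of $L$ lies on the boundary of a non-constant $J$-holomorphic disc with boundary on $L$ and area at most $A$.
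\end{dfn}

Barraud and Cornea \cite{BaC} conjectured that displaceable Lagrangian submanifolds are uniruled. This is true in the monotone case, by work of Biran and Cornea \cite{BiC} and Charette \cite{Ch}, but Dimitroglou Rizell \cite{DR} observed that it fails in general. For exact immersions, Ekholm, Etnyre and Sabloff \cite[Theorem 5.5]{EESa} obtained uniruledness from an augmentation of the Chekanov DGA. In \cite[Theorem 1.6]{DR} this hypothesis is weakened to non-acyclicity.

\subsection{Results}
We reprove the latter theorem, with an explicit constant and for all $J$. By a \emph{polygon} we mean a non-constant $J$-holomorphic punctured disc with boundary on $L$ and exactly one positive puncture; see Section \ref{sec:lch}.

\begin{thm}\label{thm:main}
Let $L\subset P$ be displaceable and let $R$ be a unital ring. Unless $1+1=0$ in $R$, assume that $\Lambda$ is equipped with a spin structure. If the Chekanov DGA of $\Lambda$ over $R$, with or without Novikov coefficients, is not acyclic, then $L$ is uniruled. More precisely, for every $J$, every point of $L$ lies on the boundary of a polygon of area at most $e(L)$.
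\end{thm}

The theorem follows quickly from the next statement. Here $\kk=\ZZ_2$, or $\kk=\ZZ$ when a spin structure is given.

\begin{prp}\label{prp:unit}
Let $J$ be regular, let $E>e(L)$, and let $x\in L$ be a point which is not a double point. Suppose that no polygon of area at most $E$ has $x$ on its boundary. Then $\partial b=1$ for some element $b$ of the Chekanov DGA over $\kk[H_1(\Lambda)]$.
\end{prp}

The idea is to deform the constant disc at $x$ by gradually switching on a displacing Hamiltonian. The perturbed discs through $x$ form a one-dimensional family, and they eventually cease to exist. Apart from the constant disc, the family can only end where a polygon breaks off at a corner. These ends are the terms of $\partial b$, where $b$ counts the rigid perturbed discs.

For completeness we also derive the application \cite[Corollary 1.8]{DR}. An \emph{exact Lagrangian cap} of $\Lambda$ is a properly embedded Lagrangian in the symplectisation $\RR\times P\times\RR$ which equals $(-\infty,N]\times\Lambda$ outside a compact set, and on which $e^t(dz+\theta)$ has a primitive vanishing on this end.

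\begin{cor}\label{cor:cap}
Assume that the Liouville flow of $\theta$ is complete, as it is for a $1$-jet space. If $\Lambda$ has an exact Lagrangian cap, then its DGA over $\ZZ_2$, without Novikov coefficients, is acyclic. The same holds over $\ZZ$ if the spin structure of $\Lambda$ extends to the cap.
\end{cor}

\subsection{Earlier proofs and the origin of the method}
The proof in \cite{DR} adapts that of \cite{EESa}. It pushes off a second copy of $L$ by a Morse function and forms a complex over the characteristic algebra. Isotopy invariance shows that this complex is acyclic. Its differential is analysed by the correspondence, proved in \cite{EESa}, between discs on the two copies and discs with gradient lines attached. The outcome is that the characteristic algebra vanishes. Passing from this to acyclicity is a further algebraic step, studied in \cite{DR2}. Two copies are also the basis of later developments such as \cite{DRG}. None of these steps is needed below. Our analytic input is the transversality, compactness, gluing and orientation theory that underlies the identity $\partial^2=0$.

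Deforming constant discs is Gromov's method \cite{Gr}, and we use the equation and energy estimate of Oh \cite{Oh}. The closest earlier work is by Ekholm and Smith \cite{ES}. They study perturbed discs with negative punctures on an immersion with one double point, in order to construct a bounding manifold. Our addition is to constrain such discs to pass through a point and to count them in the Chekanov DGA. The identity $\partial b=1$ is an analogue of the one that Fukaya \cite{Fu} derives from perturbed discs in the string topology of an embedded Lagrangian; see also Li \cite{Li} for a theory on based loops. Akaho \cite{Ak} compares the displacement energy of an exact immersion with the area of punctured discs by a Floer-homological argument.

\section{Polygons and the Legendrian contact homology DGA}
\subsection{Legendrian contact homology}\label{sec:lch}
A double point $c$ of $L$ corresponds to a Reeb chord of $\Lambda$, of length $\ell(c)>0$. A \emph{punctured disc} is a continuous map $u\colon(D,\partial D)\to(P,L)$ of the closed unit disc which is smooth, and whose boundary lifts continuously to $\Lambda$, away from finitely many boundary points called punctures. At a puncture the lift jumps from one end of a chord to the other. The puncture is \emph{positive} if $z$ jumps up in the anticlockwise direction, and \emph{negative} otherwise. By Stokes' theorem,
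\begin{equation}\label{eq:area}
\int_D u^*\omega=\sum_{\text{positive}}\ell(c)-\sum_{\text{negative}}\ell(c).
\end{equation}
In particular, polygons have bounded area and a bounded number of punctures.

Join each chord endpoint to a base point in its component of $\Lambda$. These paths close up the boundary arcs of $u$ to give a class $[u]\in H_1(\Lambda)$, which is additive under gluing. If the negative punctures are at $c_1,\dots,c_m$, read anticlockwise from a distinguished boundary point, put
\[\mathbf w(u)=[u]\,c_1\cdots c_m.\]
For a polygon the distinguished point is the positive puncture.

The Chekanov DGA $(\cA,\partial)$ is the free unital algebra over $\kk[H_1(\Lambda)]$ on the chords. For regular $J$, its differential is determined by the graded Leibniz rule and
\[\partial a=\sum_v\epsilon(v)\,\mathbf w(v),\]
where $v$ runs over the rigid polygons with positive puncture at $a$, and $\epsilon(v)=\pm1$. Its stable tame isomorphism class does not depend on $J$ \cite[Theorem 1.1]{EES07}. The DGAs in Theorem \ref{thm:main} are obtained by changing coefficients to $R[H_1(\Lambda)]$ (Novikov coefficients) or to $R$. If $\partial b=1$ in $\cA$, they are all acyclic, since every cycle $y$ equals $\partial(by)$.

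\subsection{Analytic facts}\label{sec:facts}
We use the following standard results.

\emph{Regularity.} Call $J$ \emph{regular} if it is standard near each double point in coordinates for which the two sheets are real analytic, and if polygons of expected dimension at most one are transversely cut out. The second condition is dense among the structures satisfying the first \cite[Proposition 2.3]{EES07}. Hence every $J$ is a limit of regular structures, uniformly on compact sets: first make it constant in small Darboux charts where both sheets are linear, and then perturb.

\emph{Confinement.} Given $J$, there is a compact set $C\subset P$ whose interior contains all $J'$-polygons, for every $J'$ that is uniformly close to $J$ on $C$. This follows from \eqref{eq:area} and the monotonicity lemma \cite{Si}.

\emph{Compactness.} Let $J_k\to J$ uniformly on a compact set. Consider $J_k$-holomorphic punctured discs in that set, with bounded area and a fixed number of punctures and marked points. A subsequence converges to a stable tree of $J$-holomorphic punctured discs. The areas converge, and so do the images of the boundaries. See \cite[Section 2.3]{EES07}, and \cite[Section 5]{IS} for uniformly convergent $J_k$. There are no spheres since $\omega$ is exact. At a node, either neither side has a puncture, or one side has a positive and the other a negative puncture at the same chord. Stability means that a constant disc has at least three \emph{special points}, that is, nodes, punctures or marked points.

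\emph{Gluing.} Attaching a polygon $v$ at a negative puncture of a disc $u$ raises the expected dimension by $\dim v+1$. If $u$ and $v$ are rigid and transversely cut out, then the broken disc is the limit of exactly one end of a one-dimensional moduli space. This end is parametrised by the scale at which $v$ is inserted \cite[Section 4.3]{EES07}.

Compactness and gluing also apply when the equation for $u$ has a Hamiltonian term with compact support in the interior of $D$. Indeed, all bubbling and gluing take place at the boundary, where the equation is unchanged. See \cite[Section 3 and the appendix]{ES}, where the gluing of a perturbed disc to a holomorphic one is written out in $\CC^n$, and \cite{CDGG} for Floer's equation with negative punctures in Liouville manifolds.

Exactness restricts the possible limits as follows.

\begin{lma}\label{lma:tree}
Consider a stable tree of $J$-holomorphic punctured discs with a distinguished special point, the root, which is not a node. Suppose that all punctures other than the root and the nodes are negative. Suppose also that there is at most one further marked point, and that it is not mapped to a double point. Then each disc of the tree is a polygon, whose positive puncture is its special point leading to the root.
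\end{lma}
\begin{proof}
We argue inductively towards the root. Let $v$ be a disc, and $p$ its special point leading to the root. By induction, all its other special points are negative punctures, except possibly the marked point. If $v$ is non-constant, then \eqref{eq:area} forces $p$ to be a positive puncture.

If $v$ were constant, stability would give it a negative puncture. It would then map to a double point, and so could not carry the marked point. It would therefore have at least two negative punctures and at most one positive puncture, all at the same chord. This contradicts \eqref{eq:area}.
\end{proof}

\subsection{Signs}\label{sec:signs}
This subsection is only needed when $\kk=\ZZ$. We recall the construction of \cite[Section 3]{EES05} and \cite[Section 4.4]{EES07} in terms of determinant lines. These are graded by the index and commute by the Koszul rule, as in \cite[Section 11]{Se}. Isomorphisms of lines are taken up to positive scalars.

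The spin structure stably frames the boundary condition of the linearised operator $D_u$ of a punctured disc, with fixed frames at the chord endpoints. A \emph{capping operator} at $c$ is a Cauchy--Riemann operator with such a framed boundary condition, on a disc whose only puncture is a positive one at $c$. The construction rests on three facts.
\begin{itemize}
\item Determinant lines multiply under gluing at punctures.
\item The determinant line of a framed operator on the unpunctured disc is canonically oriented.
\item The determinant lines of any two capping operators at $c$ are canonically identified, compatibly with the first two facts. The identification deforms one operator into the other, after splitting off a bundle over a sphere to correct the index.
\end{itemize}
Fix a capping operator $D_c$ for each chord; its index is $|c|+1$ modulo $2$. Fix also an orientation of the line
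\[o_c=\RR\otimes(\det D_c)^{-1},\]
where the odd line $\RR$ records the motion of a puncture along the boundary. Thus $o_c$ has parity $|c|$.

Let $v$ be a rigid polygon with positive puncture at $a$ and negative punctures at $c_1,\dots,c_m$. Parametrise it by the upper half-plane, with the positive puncture at infinity. Its only deformations come from dilations and translations of the half-plane, so
\[\RR_{\rm dil}\otimes\RR_{\rm tr}\cong\det D_v\otimes\det\RR^m\cong\det D_a\otimes o_{c_1}\otimes\dots\otimes o_{c_m}.\]
The second isomorphism holds because $D_v$, with the $D_{c_i}$ glued on, is a capping operator at $a$. Identifying $\RR_{\rm tr}$ with the first factor of $o_a$, we get an isomorphism
\begin{equation}\label{eq:signv}
\RR_{\rm dil}\otimes o_a\cong o_{c_1}\otimes\dots\otimes o_{c_m}.
\end{equation}
Its sign is $\epsilon(v)$. Other ordering conventions are addressed in Remark \ref{rmk:conv}.

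\section{Proof of Proposition \ref{prp:unit}}
\subsection{Perturbed discs through $x$}
Choose a compactly supported $H$ which displaces $L$ and has $\|H\|<E$. After reparametrising time, $H_t=0$ for $t$ near $0$ and $1$. Choose a Liouville domain $W$ with completion $P$, whose interior contains $L$, the support of $H$ and the confining set $C$. Changing $J$ outside $C$ does not change the polygons, so we may assume that $J$ is cylindrical near $\partial W$ and outside $W$.

Identify $D\setminus\{\pm1\}$ conformally with the strip $\RR\times[0,1]$, with coordinates $(s,t)$, and put $U=(-1,0)\times(\frac13,\frac23)$. Let $\rho\colon\RR\to[0,1]$ be smooth and non-decreasing, vanishing exactly on $(-\infty,0]$ and equal to $1$ on $[1,\infty)$. For $r\ge0$ set
\[G_r(s,t,p)=\bigl(\rho(s)-\rho(s-r)\bigr)H_t(p)+\rho(r)K(s,t,p).\]
The function $K$ serves only to achieve transversality. It is supported in $\overline U\times W$ and satisfies $|\partial_sK|<E-\|H\|$. Note that $G_0=0$ and that each $G_r$ vanishes near $\partial D$.

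Let $\cF$ be the space of pairs $(r,u)$, where $r\ge0$ and $u$ is a punctured disc of finite energy $\mathcal E(u)=\int|\partial_su|^2\,ds\,dt$, with \emph{only negative} punctures, satisfying
\begin{equation}\label{eq:floer}
\partial_su+J\bigl(\partial_tu-X_{G_r}(u)\bigr)=0,\qquad u(-1)=x.
\end{equation}
Here $\omega(\cdot,X_G)=dG$. Any number of punctures is allowed, and they move freely in $\partial D\setminus\{-1\}$. We read $\mathbf w(u)$ from the marked point $-1$, and often omit $r$ from the notation.

\begin{lma}\label{lma:bounds}
If $u\in\cF$ has punctures at $c_1,\dots,c_m$, then $\mathcal E(u)+\sum\ell(c_i)\le E$ and $u(D)\subset W$. The parameter $r$ is bounded on $\cF$. The only element with $r=0$ is the constant disc at $x$.
\end{lma}
\begin{proof}
By \eqref{eq:floer} we have $|\partial_su|^2=\omega(\partial_su,\partial_tu)-dG_r(\partial_su)$. Integrating and using \eqref{eq:area} gives
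\[\mathcal E(u)+\sum\ell(c_i)=\int(\partial_sG_r)(s,t,u)\,ds\,dt\le\|H\|+\sup|\partial_sK|\le E,\]
since $\rho'(s)$ and $\rho'(s-r)$ are non-negative with integral one. For $r=0$ the integral vanishes, so $u$ is constant and has no punctures. Outside $W$ the map $u$ is holomorphic, so the maximum principle gives $u(D)\subset W$.

The compact sets $L$ and $(\phi^1_H)^{-1}(L)$ are a positive distance apart. If a path $\gamma$ has both ends on $L$, then $(\phi_H^t)^{-1}\gamma(t)$ joins these two sets. Hence
\[\int_0^1|\dot\gamma-X_{H_t}(\gamma)|^2\,dt\ge\delta\]
for a constant $\delta>0$ independent of $\gamma$. For $1\le s\le r$ we have $G_r=H$. Taking $\gamma=u(s,\cdot)$ and integrating over these $s$ gives $(r-1)\delta\le E$.
\end{proof}

\begin{lma}\label{lma:trans}
For generic $K$ the space $\cF$ is a transversely cut out manifold. Its boundary is the constant disc at $r=0$, which lies in a one-dimensional component.
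\end{lma}
\begin{proof}
Because of the constraint $u(-1)=x$, we restrict $D_u$ to sections vanishing at $-1$. At the constant disc this is the standard $\bar\partial$-operator on maps $(D,\partial D,-1)\to(\CC^n,\RR^n,0)$, which is invertible. So near this disc $\cF$ is a half-interval parametrised by $r$.

Now let $r>0$. The open set $U\cap u^{-1}(\operatorname{int}W)$ is non-empty. Otherwise $u|_U$ would be a holomorphic map into the strictly $J$-convex hypersurface $\partial W$, hence constant. That constant solves the differential equation on all of $D$, so it would equal $u$ by unique continuation. This is impossible since $x\notin\partial W$.

Near any point of this open set, varying $K$ changes $X_{G_r}(u)$ in an arbitrary direction. A cokernel element of $D_u$ which annihilates all such variations therefore vanishes on an open set, and hence everywhere by unique continuation. The Sard--Smale theorem now gives the claim.
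\end{proof}

\subsection{The boundary of the one-dimensional part}
Fix a generic $K$, and let $\cF^d$ be the union of the $d$-dimensional components of $\cF$. The hypothesis on $x$ is used in the next lemma.

\begin{lma}\label{lma:ends}
The set $\cF^0$ is finite. The space $\cF^1$ compactifies to a one-manifold whose boundary consists of the constant disc and the triples $(u,j,v)$, where $u\in\cF^0$ and $v$ is a rigid polygon attached at the $j$-th puncture of $u$.
\end{lma}
\begin{proof}
Take a sequence in $\cF^d$. Lemma \ref{lma:bounds} bounds the parameter, the energy, the image and the number of punctures. A subsequence therefore converges to a solution $u$ of the differential equation in \eqref{eq:floer}, with stable trees of holomorphic discs attached at boundary points. Let $v_1,\dots,v_N$ be the discs in these trees. Their total area is at most $E$.

Apply Lemma \ref{lma:tree} to each tree, rooted at its point of attachment. It shows that every $v_i$ is a polygon, and that every tree is attached at a negative puncture of $u$. By hypothesis no $v_i$ has $x$ on its boundary, so the marked point stays on $u$. Thus $u\in\cF$, and
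\[d=\dim u+\sum_{i=1}^N(\dim v_i+1).\]
All the dimensions on the right are non-negative by transversality. If $d=0$ then $N=0$, so $\cF^0$ is compact. If $d=1$, then either $N=0$, or $N=1$ and both $u$ and $v_1$ are rigid. By gluing, each triple $(u,j,v)$ is the limit of exactly one end of $\cF^1$.
\end{proof}

When $\kk=\ZZ$ we must orient $\cF$. Let $u\in\cF$ have punctures at $c_1,\dots,c_m$. Gluing the $D_{c_i}$ to $D_u$ gives a framed operator on the unpunctured disc, whose determinant is canonically oriented. The constraint at $-1$ only divides this by the fixed oriented line $\det T_xL$. Including the parameter $r$ and the positions of the punctures, we obtain
\begin{equation}\label{eq:signu}
\det T_u\cF\cong\RR_r\otimes o_{c_1}\otimes\dots\otimes o_{c_m}.
\end{equation}
This orients $\cF$, and in particular gives each $u\in\cF^0$ a sign $\epsilon(u)$.

At the end $(u,j,v)$ of $\cF^1$, translating $v$ corresponds to moving the $j$-th puncture of $u$, and dilating $v$ is the inward direction. So the isomorphism \eqref{eq:signu} for the glued disc is obtained from the one for $u$ by tensoring on the left with $\RR_{\rm dil}$, moving this odd line past $\RR_r,o_{c_1},\dots,o_{c_{j-1}}$, and applying \eqref{eq:signv}. The sign from passing $\RR_r$ cancels the sign from replacing the inward direction by the outward one. Hence the boundary point $(u,j,v)$ has sign
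\begin{equation}\label{eq:leibniz}
(-1)^{|c_1|+\dots+|c_{j-1}|}\,\epsilon(u)\,\epsilon(v).
\end{equation}

\subsection{The primitive of the unit}
Define
\[b=\sum_{u\in\cF^0}\epsilon(u)\,\mathbf w(u)\in\cA,\]
ignoring signs if $\kk=\ZZ_2$. The monomial $\mathbf w$ is constant on each component of $\cF^1$, so its signed sum over the boundary points is zero. The constant disc contributes $\pm1$. A triple $(u,j,v)$ contributes $\mathbf w(u)$ with its $j$-th letter replaced by $\mathbf w(v)$, with the sign \eqref{eq:leibniz}. By the Leibniz rule, these terms add up to $\partial b$. Hence $\partial b=\pm1$, and we replace $b$ by $-b$ if necessary. \qed

\begin{rmk}\label{rmk:conv}
The derivation of \eqref{eq:leibniz} involves only linear operators and the negative punctures of $u$. With a polygon in place of $u$, it is the sign computation in the proof of $\partial^2=0$. Ordering and normalising the factors as in \cite{EES05} multiplies the sign of each rigid polygon by a factor depending only on its chords. To use that convention, multiply $\epsilon(u)$ by the same factor, treating $-1$ as a positive puncture at a fixed formal chord of even degree. Then \eqref{eq:leibniz} holds up to a sign depending only on the glued word, and again $\partial b=\pm1$.
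\end{rmk}

\section{Proof of Theorem \ref{thm:main}}
Take $\kk=\ZZ_2$ if $1+1=0$ in $R$, and $\kk=\ZZ$ otherwise. By Section \ref{sec:lch}, the hypothesis implies that $1$ is not a boundary in $\cA$ for any regular almost complex structure.

Let $J$ and $x\in L$ be arbitrary. Choose regular structures $J_k\to J$, and points $x_k\to x$ of $L$ which are not double points. By Proposition \ref{prp:unit} there is a $J_k$-polygon of area at most $e(L)+1/k$ with $x_k$ on its boundary. By confinement and compactness, a subsequence converges to a stable tree of $J$-holomorphic discs of total area at most $e(L)$, one of which has $x$ on its boundary. This disc is a polygon by Lemma \ref{lma:tree}, applied with the positive puncture as the root and no marked point. \qed

\section{Proof of Corollary \ref{cor:cap}}
We double the cap, following \cite[Section 3.3]{DR} and the similar construction in \cite[Section 4.3]{EES05}.

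\subsection{Construction of the double}
Replace $(\theta,z)$ by $(\theta+dF,z-F)$, with $F$ compactly supported, so that $\theta$ is radial near each double point in a Darboux chart where both sheets are linear. Near the double points, the sheets are then invariant under the Liouville flow $\psi^t$, and $z$ is constant on each of them.

Write $q+iy$ for the coordinate on $\CC$. The map $(t,p,z)\mapsto(\psi^t(p),e^t+iz)$ identifies the symplectisation with $\{q>0\}\subset P\times\CC$, and $e^t(dz+\theta)$ with $\theta+q\,dy$. After a translation in $t$, the cap is cylindrical for $q\le3$. Choose a smooth even function $h$ with $h'>0$ for $q>0$, equal to $1+q^2/2$ near $0$ and to $q$ for $q\ge2$. Join the part $\{q\ge2\}$ of the cap to its image under $(q,y)\mapsto(-q,-y)$ by the neck
\[[-2,2]\times\Lambda\to P\times\CC,\qquad(q,(p,z))\mapsto\bigl(\psi^{\log h(q)}(p),\,q+ih'(q)z\bigr).\]

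Call the resulting closed immersion $L'$. The form $\theta-y\,dq$ has the primitive $-hz$ on the neck, and this extends over both copies of the cap by their exactness. So $L'$ is an exact Lagrangian immersion. It is displaced by a translation in $\CC$, and a spin structure on the cap doubles to one on $L'$. Its double points are those of $L\times\{0\}$. Near such a point its sheets are the products of the sheets of $L$ with the lines $\RR(1+iz^\pm)$, where $z^-<z^+$ are the heights of the ends of the chord.

\subsection{The polygons of the double}
Let $J$ be regular for $L$, and let $w$ be the $\CC$-component of a $(J\oplus i)$-polygon on $L'$. We claim that $w=0$. If not, $w$ is non-constant, and $w(\operatorname{int}D)$ is a bounded open set whose frontier lies in the projection of $L'$. That projection meets $i\RR$ only at $0$. So $w(\operatorname{int}D)$ misses $i\RR$, and by symmetry we may assume that it lies in $\{q>0\}$.

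Put $\alpha^\pm=\arctan z^\pm$ at the positive puncture. In an upper half-plane coordinate $\zeta$ centred there, Schwarz reflection gives
\[w=\kappa\,e^{i\alpha^+}\zeta^{\nu}(1+O(\zeta)),\qquad\kappa\in\RR\setminus\{0\},\quad\nu>0,\quad\alpha^++\nu\pi\equiv\alpha^-\pmod\pi.\]
Since $q>0$ on the image, we have $\kappa>0$ and $\alpha^++\nu\pi\le\pi/2$. Hence $\alpha^-=\alpha^++\nu\pi>\alpha^+$, a contradiction.

The polygons of $L'$ are therefore exactly those of $L\times\{0\}$. Their linearised operators acquire a scalar summand with boundary condition $\RR(1+iz)$. When this path of lines is closed up by clockwise rotations at the punctures, it crosses $i\RR$ just once, at the positive puncture. The summand thus has Maslov index $-1$, and is invertible. So $J\oplus i$ is regular, with the same rigid polygons as $J$. The signs also agree, if we add invertible scalar summands of the same kind to the capping operators.

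Hence $L'$ and $L$ have the same DGA without Novikov coefficients. No polygon passes through a point of $L'$ with $q\ne0$, so this DGA is acyclic by Theorem \ref{thm:main}. \qed

\end{document}
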